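# Lower bounds for Rankin–Selberg L-functions beyond $1/\log t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an almost everywhere tempered cuspidal representation $\pi$ of $GL(n)$ it is shown that $|L(1+it,\pi\times\widetilde\pi)|\ge(\log|t|)^{-\theta_n-o(1)}$, with an explicit $\theta_n<1$. For $n\le 3$ an exponent below $1$ is obtained with no hypothesis. If $n\le3$, or if $\pi$ is tempered at all but finitely many primes, the conjectured bound $|L(1+it,\pi\times\widetilde\pi)|\gg1/\log\log|t|$ is proved outside a set of finite Lebesgue measure.

## §1 Introduction

Let $\pi,\pi'$ be unitary cuspidal automorphic representations of $GL(n,\mathbb A_{\mathbb Q})$ and $GL(n',\mathbb A_{\mathbb Q})$, possibly ramified. When de la Vallée Poussin's method applies to $L(s,\pi\times\pi')$, it gives for large $|t|$ the zero free region $\sigma>1-c/\log|t|$ and the bound
$$|L(1+it,\pi\times\pi')|\gg\frac1{\log|t|}.\tag{1.1}$$
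For an arbitrary pair only the lower bound $|t|^{-\epsilon}$ is known [Harcos–Thorner, 2023], [Thorner, 2026]. Following [Littlewood, 1928], one expects $1/\log\log|t|$.

For $\pi'=\widetilde\pi$, with $\pi$ unramified and almost everywhere tempered, [Goldfeld–Li, 2016] proved the lower bound $(\log|t|)^{-3}$. This was improved to (1.1) in [Humphries, 2019], and [Humphries–Thorner, 2022] established the underlying zero free region without temperedness. As far as we know, (1.1) has remained the best bound for general $n$.

We improve (1.1) without widening the zero free region. Write $\lambda_\pi(p)$ for the Hecke eigenvalue at an unramified prime, and call $\pi$ *almost everywhere tempered* if
$$\sum_{p\le x,\ \pi_p\text{ tempered}}\frac{|\lambda_\pi(p)|^2}{p}\sim\log\log x.\tag{1.2}$$
This holds when only finitely many $\pi_p$ are non-tempered. The earlier papers state their hypothesis in terms of unweighted density, but it is the weighted density that enters their proofs (see [Goldfeld–Li, 2016, (12.14)] and [Humphries, 2019, §2]).

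**Theorem 1.3** *Let $n\ge2$, let $\pi$ satisfy (1.2), and put $\theta_n=\frac{n^2}{\pi}\sin\frac{\pi}{n^2}<1$. Then, with $\theta=\theta_n$,*
$$(\log|t|)^{-\theta-o(1)}\le|L(1+it,\pi\times\widetilde\pi)|\le(\log|t|)^{\theta+o(1)}\qquad(|t|\to\infty).\tag{1.4}$$

**Theorem 1.5** *Without assuming (1.2), the bounds (1.4) hold:*

*(i) for some $\theta<1$, if $|\lambda_\pi(p)|$ is bounded away from $0$ on a set of primes of positive lower logarithmic density, and in particular for every $\pi$ with $n\le3$;*

*(ii) for $\theta=1/\sqrt2$, if $n\in\{2,3\}$ and the adjoint lift of $\pi$ is cuspidal, and in particular for every Hecke–Maass cusp form on $SL(2,\mathbb Z)$;*

*(iii) for $\theta=J_0(1)-J_2(1)=0.6502\ldots$, where $J_k$ is the Bessel function, if $\pi$ comes from a non-CM holomorphic newform of weight at least $2$.*

After removing a set of finite total measure we reach the expected bound, and we do so for more general pairs.

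**Theorem 1.6** *Suppose that $\pi'$ is tempered at all but finitely many primes and $\pi$ is arbitrary, or that $n,n'\le3$. There is a set $\mathcal E\subset\mathbb R$ of finite Lebesgue measure such that, for $t\notin\mathcal E$,*
$$L(1+it,\pi\times\pi')=\Big(1+O\big((\log\log|t|)^{-1/6}\big)\Big)\prod_{p\le(\log|t|)^8}L_p(1+it,\pi\times\pi')$$
*and*
$$\frac1{\log\log|t|}\ll|L(1+it,\pi\times\pi')|\ll\log\log|t|.$$

With $\pi'$ trivial, this covers the standard L-function of every cuspidal $\pi$. The next theorem shows that the lower bound is sharp, and that large deviations from it are very rare.

**Theorem 1.7** *Suppose that $\pi$ is tempered at all but finitely many primes, or that $n\le3$. Put $L(s)=L(s,\pi\times\widetilde\pi)$, and let $T\to\infty$.*

*(i) We have $|L(1+it)|\asymp1/\log\log t$ on a subset of $[T,2T]$ of measure $T^{1-o(1)}$.*

*(ii) For $\epsilon>0$, the inequalities $(\log t)^{-\epsilon}\le|L(1+it)|\le(\log t)^{\epsilon}$ hold on $[3,T]$ outside $O_\epsilon(\log\log\log T)$ intervals of length one.*

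We do not prove the bound $1/\log\log|t|$ for every $t$, and for $n\ge4$ we do not remove all hypotheses on $\pi$. Our last theorem shows that the exponent $\theta_n$ cannot be lowered, nor $\mathcal E$ made bounded, using only temperedness, analytic continuation and polynomial growth.

**Theorem 1.8** *For each $n\ge2$ there are matrices $A_p\in U(n)$ such that*
$$D(s)=\prod_p\det\big(I-p^{-s}A_p\otimes\overline{A_p}\big)^{-1}$$
*continues to $\sigma>19/20$ with polynomial growth, has a simple pole at $s=1$ as its only singularity there, and satisfies*
$$\liminf_{t\to\infty}\frac{\log|D(1+it)|}{\log\log t}=-\theta_n.$$

The proofs transfer information from $\zeta(s)$ to $L(s,\pi\times\pi')$. The bound (1.1) for $\pi\times\widetilde\pi$ could be attained only if the weight $|\lambda_\pi(p)|^2$ were concentrated where $p^{it}$ is near $-1$. The distribution of $p^{it}$ is governed by $\zeta(s)$, and so is the near orthogonality of these sequences for different $t$. We use the zero free half-plane for $\zeta(s)$ from the preprint [OpenAI, 2026]. A power saving over (1.1) does not depend on that work: by remark 5.2, the Vinogradov–Korobov bound gives theorem 1.3 with $\theta=(2+\theta_n)/3$.

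Several of our tools have close precedents. Equidistribution of $p^{it}$ is used to bound prime sums in [Hall–Tenenbaum, 1991] and [Matomäki–Radziwiłł, 2016], and an extremal constant of the shape $\theta_n$ occurs in [Granville–Soundararajan, 2007]. On $GL(2)$, saving a power of the logarithm through moments of Hecke eigenvalues goes back to Rankin and to [Elliott–Moreno–Shahidi, 1984]. Proposition 6.1 is a continuous form of the Halász–Montgomery inequality for primes in [Matomäki–Radziwiłł, 2016]. Theorem 1.7(ii) is akin to a result of [Ramachandra, 1987] for $\zeta(s)$ on shorter ranges of $t$. The construction in §8 follows the plan of [Diamond–Montgomery–Vorhauer, 2006], with a continuous model followed by a random choice.

## §2 Basic notation

We write $s=\sigma+it$, $\log_2=\log\log$ and $\log_3=\log\log\log$. Lebesgue measure is denoted by $|E|$. Implied constants may depend on the representations.

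Let $a_\pi(p^k)$ be the sum of the $k$-th powers of the Satake parameters of $\pi$ at $p$, with $a_\pi(p^k)=0$ if $p$ is ramified. Put $\lambda_\pi(p)=a_\pi(p)$ and $w(p)=|\lambda_\pi(p)|^2$.

**Definition 2.1** A function $D(s)$ is *admissible* if
$$D(s)=\exp\sum_{m\ge2}b(m)m^{-s}\quad(\sigma>1),\qquad b(m)\ge0,$$
and if, for some $\delta,C>0$, it is holomorphic in $\sigma>1-\delta$ apart from a simple pole at $s=1$, with $D(s)\ll|t|^C$ there for $|t|\ge1$.

We use the following standard facts; see [Jacquet–Shalika, 1981], [Hoffstein–Ramakrishnan, 1995, Lemma a] and the summary in [Harcos–Thorner, 2025, §§2–3]. The product $L(s,\pi\times\pi')=\prod_pL_p(s)$ converges absolutely for $\sigma>1$ and continues meromorphically. Each $L_p$ is the reciprocal of a polynomial in $p^{-s}$ and has no pole in $\sigma\ge1$. At unramified primes,
$$\log L_p(s)=\sum_{k\ge1}\frac{a(p^k)}{kp^{ks}},\qquad a=a_\pi a_{\pi'}.$$
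Finally, $L(s,\pi\times\widetilde\pi)$ is admissible. Its coefficients satisfy $b(p)\ge w(p)$, with equality at unramified primes.

**Lemma 2.2** *If $D$ is admissible, then for $x\ge3$ and $t\in\mathbb R$,*
$$\sum_{m\le x}\frac{b(m)}{m^{1+it}}=\log D\Big(1+\frac1{\log x}+it\Big)+O(1).$$
*In particular, $\sum_{m\le x}b(m)/m=\log_2x+O(1)$.*

**Proof:** Put $\sigma=1+1/\log x$. Both $m^{-1}-m^{-\sigma}$ for $m\le x$ and $m^{-\sigma}$ for $m>x$ are $O(m^{-\sigma}\log m/\log x)$. The error is therefore $\ll|D'/D(\sigma)|/\log x\ll1$. Taking $t=0$ gives the second assertion. ∎

For $n=2,3$ we also use the adjoint lift. This is an isobaric sum $\mathrm{Ad}\,\pi=\tau_1\boxplus\cdots\boxplus\tau_r$ of unitary cuspidal representations such that, for all large $p$ and all $k\ge1$,
$$|a_\pi(p^k)|^2=1+\sum_i a_{\tau_i}(p^k).\tag{2.3}$$
For $n=2$ it exists by [Gelbart–Jacquet, 1978], and it is cuspidal unless $\pi$ is dihedral. For $n=3$ it was constructed under a local condition in [Gan, 2025], and in general in the preprint [Triality, 2026, §6]. These two works are needed only for our assertions about $GL(3)$ without temperedness.

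**Lemma 2.4** *Under the hypotheses of theorem 1.6, for large $y$,*
$$\sum_{y<p\le y^2}\frac{|a(p)|^2}{p}\ll1,\qquad\sum_{p>y}\sum_{k\ge2}\frac{|a(p^k)|}{p^k}\ll y^{-1/4}.$$
*Consequently*
$$\sum_{p\le y}\frac{|a(p)|^2}{p}\ll\log_2y,\qquad\sum_{p>y}\frac{|a(p)|^2}{p\log p}\ll\frac1{\log y}.$$

**Proof:** Let $p>p_0$ with $p_0$ large. In the tempered case, $|a(p^k)|^2\le n'^2|a_\pi(p^k)|^2$. If $n,n'\le3$, then $|a|^2\le|a_\pi|^4+|a_{\pi'}|^4$, and (2.3) gives $|a_\pi|^4\ll1+\sum_i|a_{\tau_i}|^2$, and likewise for $\pi'$. (In degree one the sum over $i$ is empty.) In both cases, comparison with the series $-L'/L(\sigma,\tau\times\widetilde\tau)$ gives
$$\sum_{p>p_0}\sum_{k\ge1}\frac{|a(p^k)|^2\log p}{p^{k\sigma}}\ll\frac1{\sigma-1}\qquad(1<\sigma\le2).$$
The first bound follows with $\sigma=1+1/\log y$. The second follows from the case $\sigma=5/4$ by Cauchy's inequality, since $\sum_{p>y}\sum_{k\ge2}p^{-3k/4}\ll y^{-1/2}$. For the last two, split the primes into ranges $(z,z^2]$. ∎

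Under the hypotheses of theorem 1.7, lemmas 2.2 and 2.4 give
$$\sum_{p\le x}\frac{w(p)}p=\log_2x+O(1),\qquad\sum_{p\le x}\frac{w(p)^2}p\ll\log_2x.\tag{2.5}$$

## §3 Truncation of the Euler product

The next proposition is classical in substance. We include the proof to show that only admissibility is used.

**Proposition 3.1** *Let $D$ be admissible. For large $|t|$ and every $x\ge|t|$,*
$$\log|D(1+it)|=\sum_{m\le x}\frac{b(m)\cos(t\log m)}m+O(1).$$

**Proof:** Put $\mathcal L=\log|t|$, $r=\min(\delta,1)/2$ and $s_0=1+r/8+it$. Then $|D(s_0)|\ge1/D(1+r/8)\gg1$. Landau's lemma [Titchmarsh, 1986, §3.9, Lemma $\alpha$], applied on $|s-s_0|\le r$, gives
$$\frac{D'}{D}(s)=\sum_\rho\frac1{s-\rho}+O(\mathcal L)\qquad(|s-s_0|\le r/4),\tag{3.2}$$
where $\rho$ runs over the zeros with $|\rho-s_0|\le r/2$. Every zero has real part at most $1$.

Suppose that $\beta+it$ is a zero with $\beta\ge1-r/4$. Use $b(m)\ge0$, the inequality $3+4\cos\phi+\cos2\phi\ge0$, and (3.2) at the heights $t$ and $2t$. For $1<\sigma\le1+r/4$ this gives
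$$0\le\frac3{\sigma-1}-\frac4{\sigma-\beta}+O(\mathcal L).$$
Choosing $\sigma-1$ to be a small constant times $1/\mathcal L$, we get $1-\beta\gg1/\mathcal L$. This holds at every large height.

Now let $s_1=1+1/\mathcal L+it$. We have $|D'/D(s_1)|\le-D'/D(1+1/\mathcal L)\ll\mathcal L$. Taking real parts in (3.2) gives $\sum_\rho|s_1-\rho|^{-2}\ll\mathcal L^2$. For $s$ on the segment from $1+it$ to $s_1$, the zero free region implies $|s-\rho|\gg|s_1-\rho|$. Hence
$$\frac{D'}D(s)-\frac{D'}D(s_1)\ll\mathcal L+\frac1{\mathcal L}\sum_\rho\frac1{|s_1-\rho|^2}\ll\mathcal L.$$
Integrate from $1+it$ to $1+1/\log x+it$ and apply lemma 2.2. ∎

## §4 The distribution of $p^{it}$

**Theorem 4.1 (OpenAI, 2026)** *The Riemann zeta function has no zero with $\sigma>7/8$.*

**Lemma 4.2** *For $x\ge2$ and $\tau\in\mathbb R$,*
$$\sum_{p\le x}p^{-i\tau}\log p=\int_1^xu^{-i\tau}\,du+O\big(x^{7/8}(\log x)^3\log(|\tau|+2)\big).$$

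**Proof:** We may assume that $x$ is large. Choose $Y\in\{x,x+2\}$ with $|Y-|\tau||\ge1$. Apply Perron's formula to $-\zeta'/\zeta(s+i\tau)$, truncated at height $Y$, and move the contour to $\sigma=7/8+1/\log x$. On the new contour, theorem 4.1 and the partial fraction expansion give $\zeta'/\zeta(s+i\tau)\ll\log x\,\log(x+|\tau|)$, so the integrals lie within the stated error. The pole contributes $x^{1-i\tau}/(1-i\tau)$ if $|\tau|<Y$, and otherwise this quantity is $O(1)$. Proper prime powers contribute $O(x^{1/2})$. ∎

By partial summation, for $2\le y\le x$,
$$\sum_{y<p\le x}\frac{\log p}{p^{1+i\tau}}=\int_{\log y}^{\log x}e^{-i\tau v}\,dv+O\big(y^{-1/8}(\log y)^3\log(|\tau|+2)\big).\tag{4.3}$$
The same formula holds with $\log p$ deleted and $dv$ replaced by $dv/v$. Take $y=(\log T)^9$ in that version and estimate the smaller primes trivially. For large $T$ we obtain
$$\sum_{p\le x}\frac1{p^{1+i\tau}}\ll\log_3T\qquad(1\le|\tau|\le T,\ x\ge2).\tag{4.4}$$

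Put $\ell=\sum_{p\le|t|}1/p=\log_2|t|+O(1)$.

**Lemma 4.5** *Let $\mathcal P$ be a set of primes $p\le|t|$, and write $\sum_{p\in\mathcal P}1/p=u\ell$. As $|t|\to\infty$, uniformly in $\mathcal P$,*
$$\Big|\sum_{p\in\mathcal P}\frac{\cos(t\log p)}p\Big|\le\Big(\frac{\sin\pi u}{\pi}+o(1)\Big)\ell.$$

**Proof:** Fix a sign and let $G(\phi)=\max(\pm\cos\phi-\cos\pi u,\,0)$. Then
$$\pm\sum_{p\in\mathcal P}\frac{\cos(t\log p)}p\le u\ell\cos\pi u+\sum_{p\le|t|}\frac{G(t\log p)}p.$$
The function $G$ has Lipschitz constant at most $1$, so its Fejér means converge to it uniformly in $\phi$ and $u$. By (4.4), each fixed nonzero frequency contributes $o(\ell)$ to the last sum. That sum is therefore $\ell$ times the mean of $G$, up to $o(\ell)$. The mean equals $\pi^{-1}\sin\pi u-u\cos\pi u$. ∎

## §5 Bounds at every large height

Define
$$U_t(r)=\frac1\ell\sum_{p\le|t|,\ w(p)>r}\frac1p,\qquad\Psi(u)=u-\frac{\sin\pi u}\pi.$$
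On $[0,1]$ the function $\Psi$ is strictly increasing and convex, and $\Psi(0)=0$.

**Proposition 5.1** *For every cuspidal $\pi$ and every fixed $B>0$,*
$$\big|\log|L(1+it,\pi\times\widetilde\pi)|\big|\le\Big(1-\int_0^B\Psi(U_t(r))\,dr+o(1)\Big)\log_2|t|.$$

**Proof:** Let $w_B(p)=\min(w(p),B)=\int_0^B\mathbf 1_{w(p)>r}\,dr$, and let $w_B$ vanish off the primes. Apply proposition 3.1 with $x=|t|$, and write $b=(b-w_B)+w_B$. Since $b-w_B\ge0$, lemma 2.2 bounds the contribution of the first part in absolute value by
$$\sum_{m\le|t|}\frac{b(m)-w_B(m)}m=\ell-\ell\int_0^BU_t(r)\,dr+O(1).$$
Lemma 4.5, applied to each set $\{p\le|t|:w(p)>r\}$, bounds that of the second by
$$\frac\ell\pi\int_0^B\sin(\pi U_t(r))\,dr+o(\ell).$$
Adding the two bounds proves the proposition. ∎

**Proof of theorem 1.3:** Take $B=n^2$. At a tempered prime $w(p)\le n^2$, so (1.2) gives $\int_0^BU_t(r)\,dr\ge1-o(1)$. By Jensen's inequality,
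$$\int_0^B\Psi(U_t(r))\,dr\ge n^2\Psi(n^{-2})-o(1)=1-\theta_n-o(1).$$
Now apply proposition 5.1. ∎

**Remark 5.2:** The Vinogradov–Korobov bound states that $\zeta'/\zeta(\sigma+it)\ll(\log|t|)^{2/3+\epsilon}$ for $\sigma\ge1$ and $|t|\ge3$ [Titchmarsh, 1986, §6.19]. Put $y=\exp((\log|t|)^{2/3+\epsilon})$. By lemma 2.2, $\sum_{y<p\le|t|}p^{-1-ikt}\ll_k1$ for each integer $k\ne0$. The argument above therefore applies to the primes in $(y,|t|]$ without theorem 4.1. Their reciprocals sum to $(1/3-\epsilon)\log_2|t|+O(1)$. Estimating the terms $m\le y$ by lemma 2.2 and letting $\epsilon\to0$ gives (1.4) with $\theta=(2+\theta_n)/3$.

**Proof of theorem 1.5:** (i) Suppose that $w(p)>c$ on a set of lower logarithmic density $\kappa>0$, that is, $\liminf U_t(c)\ge\kappa$. Proposition 5.1 with $B=c$ gives $\theta=1-c\Psi(\kappa)$. If $n\le3$, then (2.5) and Cauchy's inequality give
$$\frac\ell2-O(1)\le\sum_{p\le|t|,\ w(p)>1/2}\frac{w(p)}p\ll\ell\,U_t(1/2)^{1/2},$$
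so the hypothesis holds with $c=1/2$.

(ii) By proposition 3.1, lemma 2.4, (2.3) and (4.4),
$$\log|L(1+it,\pi\times\widetilde\pi)|=\sum_{p\le|t|}\frac{\lambda_{\mathrm{Ad}\,\pi}(p)\cos(t\log p)}p+o(\ell).$$
Since $\mathrm{Ad}\,\pi$ is cuspidal, lemma 2.2 gives $\sum_{p\le|t|}|\lambda_{\mathrm{Ad}\,\pi}(p)|^2/p\le\ell+O(1)$. By (4.4), $\sum_{p\le|t|}\cos^2(t\log p)/p\sim\ell/2$. Cauchy's inequality gives $\theta=1/\sqrt2$. Forms of level one are never dihedral, so they are included.

(iii) By the Sato–Tate theorem [Barnet-Lamb–Geraghty–Harris–Taylor, 2011], $w(p)$ is distributed as $4\cos^2\vartheta$ under the measure $\frac2\pi\sin^2\vartheta\,d\vartheta$ on $[0,\pi]$. Thus $U_t(r)\to U(r)$, where
$$\pi U(2+2\cos v)=v-\sin v\quad(0\le v\le\pi),\qquad\int_0^4U(r)\,dr=1.$$
Proposition 5.1 with $B=4$ and dominated convergence give
$$\theta=\frac2\pi\int_0^\pi\sin v\,\sin(v-\sin v)\,dv=\frac1\pi\int_0^\pi\big(\cos(\sin v)-\cos(2v-\sin v)\big)\,dv.$$
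By Bessel's integral this is $J_0(1)-J_2(1)$. ∎

## §6 The exceptional set

In the next inequality the length $T$ enters only through $\log T$. This is what makes the exceptional measure finite.

**Proposition 6.1** *Let $T,y\ge2$, let $E\subset[-T,T]$ be measurable, and put $\Delta=y^{-1/8}(\log y)^3\log T$. If $\sum_p|c_p|/p<\infty$, then*
$$\int_E\Big|\sum_{p>y}\frac{c_p}{p^{1+it}}\Big|^2dt\ll(1+\Delta|E|)\sum_{p>y}\frac{|c_p|^2}{p\log p}.$$

**Proof:** It suffices to treat a finite sum $P(t)$ over $y<p\le x$. Put $I=\int_E|P(t)|^2dt$ and $\Phi(v)=\int_E\overline{P(t)}e^{-itv}\,dt$. Then $I=\sum_{y<p\le x}c_p\Phi(\log p)/p$, so
$$I^2\le\sum_{p>y}\frac{|c_p|^2}{p\log p}\cdot\sum_{y<p\le x}\frac{\log p}p|\Phi(\log p)|^2.$$
Expand $|\Phi|^2$ as an integral over $E\times E$ and apply (4.3). The last sum becomes
$$\int_{\log y}^{\log x}|\Phi(v)|^2dv+O\Big(\Delta\Big(\int_E|P(t)|\,dt\Big)^2\Big).$$
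By Plancherel's theorem and Cauchy's inequality this is $\ll(1+\Delta|E|)I$. ∎

**Proof of theorem 1.6:** For large integers $k$ put
$$T_k=\exp\exp(k^3),\qquad y_k=\exp\big(8(k+1)^3\big),\qquad R_k(s)=\sum_{p>y_k}\log L_p(s)\quad(\sigma>1).$$
With $T=T_k$ and $y=y_k$ we have $\Delta\ll1$. The limit $R_k(1+it)$ as $\sigma\to1^+$ exists unless $1+it$ is a zero or pole of $L(s,\pi\times\pi')$. We put this discrete set of $t$ into $\mathcal E$.

Apply proposition 6.1 with $c_p=a(p)p^{1-\sigma}$. Lemma 2.4 bounds both the resulting sum over $p$ and the contribution of proper prime powers to $R_k$. Letting $\sigma\to1^+$ and using Fatou's lemma, we get
$$\int_E|R_k(1+it)|^2dt\ll\frac{1+|E|}{k^3}\qquad(E\subset[-T_k,T_k]).$$
Take $E=E_k=\{t:|t|\le T_k,\ |R_k(1+it)|>k^{-1/2}\}$. Then $|E_k|\ll(1+|E_k|)k^{-2}$. Since $|E_k|$ is finite, it follows that $|E_k|\ll k^{-2}$ for $k\ge k_0$. Add these sets and the interval $[-T_{k_0},T_{k_0}]$ to $\mathcal E$. Then $|\mathcal E|<\infty$.

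Let $t\notin\mathcal E$ with $T_{k-1}<|t|\le T_k$, and put $y=(\log|t|)^8$. For $k_0$ large we have $y\le y_k\le y^2$, and Mertens' theorem gives $\sum_{y<p\le y_k}1/p\ll1/k$. By Cauchy's inequality and lemma 2.4,
$$\sum_{y<p\le y_k}|\log L_p(1+it)|\ll k^{-1/2}.$$
Also $|R_k(1+it)|\le k^{-1/2}\le(\log_2|t|)^{-1/6}$. This proves the asymptotic formula. Finally, lemmas 2.4 and 2.2 give
$$\sum_{p\le y}|\log L_p(1+it)|\le\sum_{p\le y}\frac{|\lambda_\pi(p)|^2+|\lambda_{\pi'}(p)|^2}{2p}+O(1)\le\log_3|t|+O(1),$$
which proves both bounds. ∎

## §7 Frequency of extreme values

**Proof of theorem 1.7(i):** We use a weight of resonance type; compare [Dixit–Mahatab, 2019] for large values. Put $z=(\log T)^{1/2}$, $k=\lfloor\log z\rfloor$, and
$$K(t)=\prod_{p\le z}\sin^{2k}\Big(\frac{t\log p}2\Big),\qquad Q(t)=\sum_{p\le z}\frac{w(p)(1+\cos(t\log p))}p.$$
Both $K$ and $KQ$ are linear combinations of functions $(q/q')^{it}$ with integers $q,q'\le\prod_{p\le z}p^{k+1}=T^{o(1)}$. The absolute values of the coefficients sum to $O(\log_2z)$. So each integral over $[T,2T]$ equals $T$ times the constant term, with error $T^{o(1)}$.

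The constant term $K_0$ of $K$ is at least $4^{-kz}=T^{-o(1)}$. Since
$$\int_0^{2\pi}(1+\cos\phi)\sin^{2k}(\phi/2)\,d\phi=\frac1{k+1}\int_0^{2\pi}\sin^{2k}(\phi/2)\,d\phi,$$
the constant term of $KQ$ is $\frac{K_0}{k+1}\sum_{p\le z}w(p)/p=o(K_0)$. As $0\le K\le1$ and $Q\ge0$,
$$\big|\{t\in[T,2T]:Q(t)\le1\}\big|\ge\int_T^{2T}K(t)(1-Q(t))\,dt=T^{1-o(1)}.$$
For $t$ in this set and outside $\mathcal E$, theorem 1.6, lemma 2.4 and (2.5) give
$$\log|L(1+it)|=Q(t)-\sum_{p\le z}\frac{w(p)}p+O(1)=-\log_3t+O(1),$$
because the primes $z<p\le(\log t)^8$ contribute $O(1)$. ∎

**Proof of theorem 1.7(ii):** Let $X$ be large in terms of $\epsilon$, and put $x=\exp\exp X$. Suppose that the inequalities fail at points $t_1,\dots,t_R$, at mutual distance at least $1$, with $X/2<\log_2t_j\le X$. By proposition 3.1 and lemma 2.4,
$$\Big|\sum_{p\le x}\frac{w(p)}{p^{1+it_j}}\Big|\ge\frac{\epsilon X}3\qquad(1\le j\le R).$$
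For suitable $z_j$ of modulus one, Cauchy's inequality, (2.5) and (4.4) now give
$$\Big(\frac{\epsilon RX}3\Big)^2\le\sum_{p\le x}\frac{w(p)^2}p\cdot\sum_{p\le x}\frac1p\Big|\sum_jz_jp^{-it_j}\Big|^2\ll X(RX+R^2\log X).$$
The last term is absorbed by the left side, so $R\ll\epsilon^{-2}$. Sum over the powers of two $X\le2\log_2T$. ∎

## §8 An extremal Euler product

**Proof of theorem 1.8:** Put $d=n^2$. Each $A_p$ will be either the identity or the diagonal matrix of all $n$-th roots of unity. In this section $w(p)=|\mathrm{tr}A_p|^2$, which is then $d$ or $0$.

*Step 1: A continuous model.* Let $f$ be the $2\pi$-periodic function equal to $d-1$ on $|\phi-\pi|\le\pi/d$ and to $-1$ on the rest of $[0,2\pi]$. The mean of $f$ is $0$, and the mean of $f(\phi)\cos\phi$ is $-\theta_n$. For $j\ge3$, let $f_j$ be $1-1/j$ times the $j$-th Fejér mean of $f$. It is a trigonometric polynomial of degree at most $j$, with mean zero and bounded coefficients, and
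$$-1+1/j\le f_j\le d-1-1/j.$$

We choose $t_3<t_4<\cdots$ successively, each sufficiently large in terms of $j$ and its predecessors. Put
$$U_j=(\log t_j)^{1/j},\qquad V_j=(\log t_j)^{1-1/j},\qquad N_j=\lfloor(\log t_j)^{1/(2j)}\rfloor.$$
Let $h_j(v)=f_j(t_jv)/v$ on $[U_j,V_j]$, and let $h_j=0$ elsewhere. Define the entire functions
$$P_j(s)=\int h_j(v)e^{(1-s)v}\,dv,\qquad F_j(s)=\Big(1+\frac{P_j(s)}{N_j}\Big)^{N_j}.$$
Since $\|h_j\|_1\le d\log_2t_j$, the number $\eta_j=\|h_j\|_1/N_j$ can be made as small as we wish. For $\sigma\ge1$, expanding the logarithm gives
$$\log F_j(s)=\int H_j(v)e^{(1-s)v}\,dv,\qquad H_j=\sum_{m\ge1}\frac{(-1)^{m-1}}{mN_j^{m-1}}h_j^{*m}.$$
The convolution power $h_j^{*m}$ is supported in $[mU_j,mV_j]$, and $vh_j^{*m}=m\,(vh_j)*h_j^{*(m-1)}$. Hence
$$|v(H_j-h_j)(v)|\le d\sum_{m\ge\max(2,\,v/V_j)}\eta_j^{m-1}.$$
This is at most $4^{-j}$ when $t_j$ is large, and it tends to $0$ as $v\to\infty$. We may therefore also require that $U_j>V_{j-1}$, and that $\sum_{i<j}|v(H_i-h_i)(v)|\le1/(2j)$ for $v\ge U_j$. The locally finite sum $H=\sum_jH_j$ then satisfies
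$$0\le1+vH(v)\le d\qquad(v>0).\tag{8.1}$$

For $\sigma\ge0$ we have $|F_j(s)|\le\exp(2N_jV_j)\le t_j^{2^{-j}}$. If also $|t|\le t_j/2$, we integrate by parts in each of the nonzero frequencies of $f_j$. This gives $P_j(s)\ll je^{V_j}/t_j$, so that $|P_j(s)|\le2^{-j}$. Thus $F=\prod_jF_j$ is holomorphic in $\sigma>0$, satisfies $F(s)\ll1+|t|$ there, and has no zero in $\sigma\ge1$.

At $s=1+it_j$, the factors with $i>j$ contribute $O(1)$ to $\log|F|$. Those with $i<j$ contribute $O(\sum_{i<j}\|h_i\|_1)=o(\log_2t_j)$. Moreover $\log F_j=P_j+O(\|h_j\|_1^2/N_j)$. Therefore, as $j\to\infty$,
$$\log|F(1+it_j)|=\int_{U_j}^{V_j}f_j(t_jv)\cos(t_jv)\frac{dv}v+o(\log_2t_j)=(-\theta_n+o(1))\log_2t_j.\tag{8.2}$$

*Step 2: Passing to the primes.* We claim that, for $x\ge2$ and $t\in\mathbb R$,
$$\sum_{p\le x}H(\log p)\,p^{-it}\log p=\int_1^xH(\log u)\,u^{-it}\,du+O\big(x^{9/10}\log(|t|+2)\big).\tag{8.3}$$
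Indeed, $H_j$ is the convolution of $h_j$ with a signed measure on $[0,\infty)$ of total variation at most $2$. Each translate $h_j(\log u-v_0)$ is a sum over $0<|k|\le j$ of $u^{ikt_j}$ times a compactly supported function of total variation $O(1)$. By lemma 4.2 and partial summation, the error due to $H_j$ is
$$\ll j\log(jt_j)\,x^{7/8}(\log x)^3\log(|t|+2).$$
This error is zero unless $x\ge e^{U_j}$. In that range $j\log(jt_j)\le2^{-j}x^{1/100}$, provided that $t_j$ was chosen large. Summing over $j$ proves (8.3).

*Step 3: A random choice.* Choose the $A_p$ independently, taking the identity with probability $(1+H(\log p)\log p)/d$. This is permitted by (8.1). Put
$$Z(x,t)=\sum_{p\le x}\big(w(p)-\mathbb E\,w(p)\big)p^{-it}.$$
For integers $x\ge2$ and $q$, and a large constant $C=C(d)$, Hoeffding's inequality gives
$$\mathbb P\Big(|Z(x,q/x)|>C\sqrt{x\log(x+|q|)}\Big)\ll(x+|q|)^{-3}.$$
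These probabilities have finite sum, and $\partial Z/\partial t\ll x$. By the Borel–Cantelli lemma we can fix the $A_p$ so that $Z(x,t)\ll\sqrt{x\log(x(|t|+2))}$ for all $x\ge2$ and all $t$. Combining this with (8.3), and using (8.1) for the trivial bound, we get
$$\sum_{p\le x}(w(p)-1)p^{-it}-\int_1^xH(\log u)u^{-it}\,du\ll\min\Big(\frac x{\log x},\ x^{9/10}\log(|t|+2)\Big).$$

By partial summation, the limit
$$G(s)=\lim_{x\to\infty}\Big(\sum_{p\le x}\frac{w(p)-1}{p^s}-\int_1^xH(\log u)u^{-s}\,du\Big)$$
exists locally uniformly in $\sigma>9/10$, and $G(s)\ll\log(|t|+2)$ for $\sigma\ge19/20$. Splitting the partial summation at $x=(\log|t|)^{10}$ gives $G(1+it)\ll\log_3|t|$ for large $|t|$. For $\sigma>1$ we have
$$D(s)=\zeta(s)F(s)\exp\big(G(s)+G_0(s)\big),$$
where $G_0$ comes from the proper prime powers and is bounded and holomorphic in $\sigma>3/4$. This identity gives the continuation, the simple pole and the polynomial growth.

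By proposition 3.1 and (4.4), $\log|\zeta(1+it)|\ll\log_3|t|$. Hence (8.2) gives
$$\log|D(1+it_j)|=(-\theta_n+o(1))\log_2t_j.$$
Conversely, $D$ is admissible with $0\le b(p^k)=|\mathrm{tr}A_p^k|^2/k\le n^2$. The proof of theorem 1.3 therefore applies to $D$, and shows that the lower limit is at least $-\theta_n$. ∎

## Bibliography

Barnet-Lamb, T.; Geraghty, D.; Harris, M.; Taylor, R.; *A family of Calabi–Yau varieties and potential automorphy II,* Publ. Res. Inst. Math. Sci. 47 (2011), 29–98.

Diamond, H.; Montgomery, H.; Vorhauer, U.; *Beurling primes with large oscillation,* Math. Ann. 334 (2006), 1–36.

Dixit, A.; Mahatab, K.; *Large values of L-functions on 1-line,* arXiv:1901.01625 (2019).

Elliott, P.; Moreno, C.; Shahidi, F.; *On the absolute value of Ramanujan's τ-function,* Math. Ann. 266 (1984), 507–511.

Gan, W. T.; *Triality and adjoint lifting for GL(3),* arXiv:2512.08307 (2025).

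Gelbart, S.; Jacquet, H.; *A relation between automorphic representations of GL(2) and GL(3),* Ann. Sci. École Norm. Sup. 11 (1978), 471–542.

Goldfeld, D.; Li, X.; *A standard zero free region for Rankin–Selberg L-functions,* arXiv:1606.00330 (2016).

Granville, A.; Soundararajan, K.; *Large character sums: pretentious characters and the Pólya–Vinogradov theorem,* J. Amer. Math. Soc. 20 (2007), 357–384.

Hall, R. R.; Tenenbaum, G.; *Effective mean value estimates for complex multiplicative functions,* Math. Proc. Cambridge Philos. Soc. 110 (1991), 337–351.

Harcos, G.; Thorner, J.; *A new zero-free region for Rankin–Selberg L-functions,* arXiv:2303.16889 (2023).

Harcos, G.; Thorner, J.; *Tatuzawa's theorem for Rankin–Selberg L-functions,* arXiv:2508.10844 (2025).

Hoffstein, J.; Ramakrishnan, D.; *Siegel zeros and cusp forms,* Internat. Math. Res. Notices (1995), 279–308.

Humphries, P.; *Standard zero-free regions for Rankin–Selberg L-functions via sieve theory,* with an appendix by F. Brumley, Math. Z. 292 (2019), 1105–1122.

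Humphries, P.; Thorner, J.; *Towards a $GL_n$ variant of the Hoheisel phenomenon,* Trans. Amer. Math. Soc. 375 (2022), 1801–1824.

Jacquet, H.; Shalika, J.; *On Euler products and the classification of automorphic representations I,* Amer. J. Math. 103 (1981), 499–558.

Littlewood, J. E.; *On the function $1/\zeta(1+ti)$,* Proc. London Math. Soc. (2) 27 (1928), 349–357.

Matomäki, K.; Radziwiłł, M.; *Multiplicative functions in short intervals,* Ann. of Math. 183 (2016), 1015–1056.

OpenAI; *The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$,* preprint, github.com/openai/math (2026).

Ramachandra, K.; *A remark on $\zeta(1+it)$,* Hardy–Ramanujan J. 10 (1987), 2–8.

Thorner, J.; *Power sums and Siegel-type zero-free regions for L-functions,* arXiv:2608.12257 (2026).

Titchmarsh, E. C.; *The theory of the Riemann zeta-function,* second edition, revised by D. R. Heath-Brown, Oxford University Press (1986).

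[Triality] *Twisted endoscopy for triality and adjoint lifting from $GL_3$,* arXiv:2612.41393 (2026).
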